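\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spd}{sp}

\title[Twists of Leavitt path algebras]{Speeds of graded automorphisms\\ and twists of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam and Srivastava asked when the Zhang twist of a Leavitt path algebra is again a Leavitt path algebra. For finite strongly connected graphs, we assign a speed to every graded automorphism, and prove that the twist by $\sigma$ is finitely presented if and only if the speed of $\sigma^{-1}$ is less than one. The same inequality decides whether the twist is a Leavitt path algebra for all diagonal-preserving automorphisms over any field, and for all complex $*$-automorphisms. For the remaining automorphisms, it decides this up to passing to a Veronese subalgebra. As an application, every finite strongly connected graph other than a cycle yields a twist that is not the Leavitt path algebra of any row-finite graph.
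\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The multiplication of a graded algebra can be deformed by a graded automorphism without changing the category of graded modules. This operation appears in the work of Artin, Tate and Van den Bergh~\cite{atv}, and its general theory is due to Zhang~\cite{zhang}. Leavitt path algebras~\cite{aas} are natural objects to twist, because their graded modules describe the noncommutative projective geometry of path algebras~\cite{smith}. Their gradings also carry a lot of dynamical information. Indeed, Bilich and Dor-On~\cite{bd} recently proved that, for finite essential graphs, graded Morita equivalence forces strong shift equivalence of the adjacency matrices.

Twists of Leavitt path algebras were studied by Nam, Srivastava and Vien~\cite{nsv}. Subsequently, Nam and Srivastava~\cite{ns} asked: \emph{when is the twist of a Leavitt path algebra again a Leavitt path algebra?} For an automorphism coming from a symmetry of the graph, they consider a twisted graph built from this symmetry. However, the group of graded automorphisms is much larger than the symmetry group of the graph. To the best of our knowledge, no criterion was available for general automorphisms, even for those that preserve the diagonal.

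We show that the answer is governed by a single number. The zero component of a Leavitt path algebra $L$ is filtered by the lengths of paths, and the speed $\spd(\sigma)$ is the rate at which the powers of $\sigma$ displace this filtration. Our main result (Theorem~\ref{main}) concerns finite strongly connected graphs that are not cycles. It states that, for every graded automorphism $\sigma$,
\[
\text{the twist } L^\sigma \text{ is finitely presented}\quad\iff\quad \spd(\sigma^{-1})<1,
\]
and that this happens precisely when some Veronese subalgebra of $L^\sigma$ is the Leavitt path algebra of a finite graph. If $\sigma$ preserves the diagonal, or is a complex $*$-automorphism, then the inequality holds if and only if $L^\sigma$ itself is such an algebra. In these cases it does not matter whether the isomorphism is required to be graded. The inequality is a true restriction: each of our graphs admits an automorphism violating it (Theorem~\ref{always}).

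Let us make the limits of these results explicit. We do not treat graphs that are not strongly connected. Also, for an arbitrary automorphism with $\spd(\sigma^{-1})<1$, we do not know whether passing to a Veronese subalgebra is ever necessary. In this generality, Proposition~\ref{recognition} gives a necessary and sufficient condition for a graded isomorphism, but not a numerical one.

Several of our tools have counterparts elsewhere. The speed is modelled on Shereshevsky's Lyapunov exponents of cellular automata~\cite{sher}, and our nuclei are modelled on those of contracting self-similar groups~\cite{nek}. The idea of cutting a finite presentation along a grading goes back to Bieri and Strebel~\cite{bs}. We combine an infinitesimal form of it with a dimension count of commutants, which needs neither an involution nor a diagonal.

In Section~2, we fix notation and define the speed. Section~3 shows how to recognize Leavitt path algebras among graded algebras. In Section~4, we relate finite presentations to speeds and prove the main theorem. Section~5 applies it to automorphisms induced by homeomorphisms of the path space.

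\section{Leavitt path algebras and their twists}

\subsection{Graphs and algebras}
Throughout, $k$ is a field, and algebras, subalgebras and isomorphisms are unital and $k$-linear. An algebra is \emph{matricial} iff it is a finite product of matrix algebras over~$k$. A product of subspaces means the span of all products.

For a row-finite graph $E=(E^0,E^1,s,t)$, the Leavitt path algebra $L_k(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\[
s(e)e=e=et(e),\qquad t(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,t(e),
\]
and to $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink. It is unital if and only if $E$ is finite, and then it is finitely presented. It is graded by $\deg v=0$, $\deg e=1$, $\deg e^*=-1$. We use the graded uniqueness theorem \cite[Theorem~2.2.15]{aas}: a graded homomorphism from $L_k(E)$ that annihilates no vertex is injective.

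From now on, $E$ is a finite strongly connected graph that has an edge and is not a single cycle, and $L:=L_k(E)$. This algebra is simple \cite[Theorem~2.9.1]{aas}. By the Perron--Frobenius theorem, there are $\lambda>1$ and $c_1,c_2>0$ such that, for all vertices $v$ and all $n\geq0$,
\begin{equation}\label{growth}
c_1\lambda^n\leq\#\{\text{paths } p\mid |p|=n,\ s(p)=v\}\leq c_2\lambda^n,
\end{equation}
and likewise with $t(p)=v$ in place of $s(p)=v$. We put
\[
F_l:=\spn\{pq^*\mid |p|=|q|=l\},\qquad D_l:=\spn\{pp^*\mid |p|=l\}.
\]
The algebra $F_l$ is matricial, and its matrix units are the elements $pq^*$ with $t(p)=t(q)$. These algebras increase with $l$, and their union is the zero component $L_0$. In particular, every finite subset of $L_0$ generates a finite-dimensional subalgebra. The commutative algebra $D:=\bigcup_lD_l$ is called the \emph{diagonal}.

\begin{definition}
Let $\sigma$ be a graded automorphism of $L$. The \emph{twist} $L^\sigma$ is the graded vector space $L$ with the multiplication
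\[
a\bullet b:=a\,\sigma^n(b),\qquad a\in L_n,\ b\in L.
\]
\end{definition}
\noindent
Note that the zero component of $L^\sigma$ is $L_0$ with its original multiplication.

\subsection{The speed of an automorphism}
For a subspace $B\subseteq L_0$, we put
\[
\Psi(B):=\spn\{ebf^*\mid b\in B,\ e,f\in E^1\}.
\]
Then $\Psi(F_l)=F_{l+1}$, and $\Psi(B)$ is a subalgebra whenever $B$ is a subalgebra containing~$F_0$.

\begin{lemma}\label{commute}
For every graded automorphism $\sigma$ of $L$, there is $c\geq0$ such that:
\begin{enumerate}
\item $\sigma(F_l)\subseteq F_{l+c}$ for all $l\geq0$;
\item $\sigma(\Psi(B))=\Psi(\sigma(B))$ for every subalgebra $B\subseteq L_0$ containing $F_{2c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $c$ so that $F_c$ contains $\sigma^{\pm1}(F_0)$ and all the elements $f^*\sigma^{\pm1}(e)$ and $\sigma^{\pm1}(e^*)f$, where $e,f\in E^1$. Since $\sum_fff^*=1$, every subspace $B\subseteq L_0$ satisfies
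\begin{equation}\label{almost}
\sigma^{\pm1}(\Psi(B))\subseteq\Psi\big(F_c\,\sigma^{\pm1}(B)\,F_c\big).
\end{equation}
Induction on $l$ gives (1), both for $\sigma$ and for $\sigma^{-1}$. Hence, if $B\supseteq F_{2c}$, then both $B$ and $\sigma(B)$ contain $F_c$. Now \eqref{almost} yields $\sigma\Psi(B)\subseteq\Psi\sigma(B)$ and $\sigma^{-1}\Psi\sigma(B)\subseteq\Psi(B)$, which proves~(2).
\end{proof}

\begin{definition}
The \emph{range} $r(\sigma)$ of a graded automorphism $\sigma$ is the least integer $r\geq0$ such that $\sigma(F_l)\subseteq F_{l+r}$ for all sufficiently large~$l$. The \emph{speed} of $\sigma$ is
\[
\spd(\sigma):=\inf_{n\geq1}\frac{r(\sigma^n)}{n}.
\]
\end{definition}
\noindent
The range is subadditive under composition, so the infimum is also a limit. Clearly, $\spd(\sigma^{-1})<1$ if and only if $r(\sigma^{-n})<n$ for some $n\geq1$.

\section{Nuclei of graded algebras}

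\subsection{Frames and restrictions}
Let $R$ be a $\mathbb Z$-graded algebra. A \emph{frame} of $R$ is a finite family of elements $x_i\in R_1$, $y_i\in R_{-1}$ with $\sum_ix_iy_i=1$. Fix a frame. For a multi-index $I=(i_1,\dots,i_n)$, we write $x_I:=x_{i_1}\cdots x_{i_n}$ and $y_I:=y_{i_n}\cdots y_{i_1}$, so that $\sum_{|I|=n}x_Iy_I=1$. For $U\subseteq R_0$, we put
\[
\partial U:=\spn\{y_iax_j\mid a\in U\},\qquad \Phi(U):=\spn\{x_iay_j\mid a\in U\}.
\]
Inserting $\sum_ix_iy_i$, one sees that $\partial(UU')\subseteq(\partial U)(\partial U')$. If $B\subseteq R_0$ is a subalgebra containing $\partial1$, then $\Phi(B)$ is a subalgebra, and
\begin{equation}\label{adjoint}
U\subseteq\Phi(B)\quad\iff\quad\partial U\subseteq B.
\end{equation}

\begin{definition}
A \emph{nucleus} of $R$ is a finite-dimensional subalgebra $A\subseteq R_0$ such that $\partial A\subseteq A$ and such that, for every $a\in R_0$, there is $n$ with $\partial^na\subseteq A$.
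\end{definition}
\noindent
If $A$ is a nucleus, then $A\subseteq\Phi(A)\subseteq\Phi^2(A)\subseteq\cdots$ is a chain of subalgebras whose union is~$R_0$.

\begin{lemma}\label{generate}
Let $A\subseteq R_0$ be a subalgebra with $\partial A\subseteq A$. Then the subalgebra generated by $A$ and the frame is $\sum_{I,J}x_IAy_J$. If this subalgebra is $R$ and $A$ is finite dimensional, then $A$ is a nucleus.
\end{lemma}
\begin{proof}
We have $y_ix_j\in A$, $Ax_j\subseteq\sum_ix_iA$, and $y_iA\subseteq\sum_jAy_j$. These relations prove the first claim. The zero component of the subalgebra is spanned by the elements $x_Iay_J$ with $a\in A$ and $|I|=|J|$. If $n$ is this common length, then $\partial^n(x_Iay_J)\subseteq(\partial^n1)\,a\,(\partial^n1)\subseteq A$.
\end{proof}

\begin{lemma}\label{enlarge}
Assume that every finite subset of $R_0$ generates a finite-dimensional subalgebra. If $A$ is a nucleus and $U\subseteq R_0$ is a finite-dimensional subspace, then the algebra generated by $A$ and all $\partial^jU$, $j\geq0$, is a nucleus.
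\end{lemma}
\begin{proof}
All but finitely many of the spaces $\partial^jU$ lie in $A$, so this algebra is finite dimensional. It is $\partial$-invariant because it has a $\partial$-invariant generating subspace, and it contains~$A$.
\end{proof}

\subsection{Recognizing Leavitt path algebras}

\begin{proposition}\label{recognition}
A graded algebra $R$ with a frame is graded isomorphic to the Leavitt path algebra of a finite graph if and only if it has a matricial nucleus.
\end{proposition}
\begin{proof}
($\Rightarrow$) Let $R=L_k(G)$. A sink $v$ would satisfy $vR_1=0$, which is impossible because $v=\sum_ivx_iy_i$. Hence $R_0$ is the increasing union of the matricial algebras $F_l^G$ defined as in Section~2. Choose $m$ so that $F_m^G$ contains all $y_ie$ and $e^*x_i$ with $e\in G^1$. The identity
\[
y_iax_j=\sum_{e,f\in G^1}(y_ie)(e^*af)(f^*x_j)
\]
gives $\partial F_l^G\subseteq F^G_{\max(l-1,m)}$. Therefore $F_m^G$ is a nucleus.

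($\Leftarrow$) Let $A$ be a matricial nucleus. Then $X:=\sum_ix_iA$ and $Y:=\sum_iAy_i$ are finite-dimensional $A$-bimodules, and $YX\subseteq A$. Choose matrix units for $A$. Let $G^0$ be the set of diagonal ones, and let $W\subseteq G^0$ contain exactly one element from each simple factor of~$A$.

For $w\in W$, the multiplication $wY\times Xw\to wAw=kw$ is a non-degenerate pairing. Indeed, let $x\in Xw$ satisfy $wYx=0$. Then $Yx$ is a submodule of the simple module $Aw$ that is annihilated by $w$. Thus $Yx=0$, and so $x=\sum_ix_iy_ix=0$. The argument on the other side is symmetric. Since the elements of $G^0$ are orthogonal and sum to $1$, the pairing $wYv\times vXw\to kw$ is non-degenerate for each $v\in G^0$.

For $v\in G^0$ and $w\in W$, take a basis of $vXw$ as the set of edges from $v$ to $w$, and let the elements $e^*\in wYv$ form the dual basis. This defines a finite graph $G$. We have $e^*f=\delta_{e,f}\,t(e)$ for all edges, because $wAw'=0$ for distinct $w,w'\in W$. Hence $1-\sum_eee^*$ annihilates every edge from the left. The edges generate $X$ as a right $A$-module, and $1\in XY$, so $\sum_eee^*=1$. Consequently, $v=\sum_{s(e)=v}ee^*$ for all $v\in G^0$. We obtain a graded homomorphism $L_k(G)\to R$, which is injective by the graded uniqueness theorem.

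Its image contains $A$, because $a=\sum_{e,f}e(e^*af)f^*$ and each $e^*af$ is a multiple of a vertex for $a\in A$. Hence the image contains $X$ and $Y$, and therefore also $\bigcup_n\Phi^n(A)=R_0$. Finally, $R_n=\sum_{|I|=n}x_IR_0$ and $R_{-n}=\sum_{|I|=n}R_0y_I$ for $n>0$, so the homomorphism is surjective.
\end{proof}

\section{Finite presentations and speeds}
\noindent
In this section, $\sigma$ is a graded automorphism of $L$, and $R:=L^\sigma$. We equip $R$ with the frame
\[
x_e:=e,\qquad y_e:=\sigma^{-1}(e^*),\qquad e\in E^1.
\]
For $a\in L_0$, one computes
\begin{equation}\label{twistframe}
y_e\bullet a\bullet x_f=\sigma^{-1}(e^*af),\qquad x_e\bullet a\bullet y_f=e\,\sigma(a)f^*.
\end{equation}
Thus $\Phi=\Psi\circ\sigma$. Applying Lemma~\ref{commute} to $\sigma^{j+1}$, we see that, for each $j\in\mathbb Z$,
\begin{equation}\label{step}
\Phi\big(\sigma^j(F_l)\big)=\sigma^{j+1}(F_{l+1})\quad\text{for all sufficiently large }l.
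\end{equation}

\subsection{Speeds and nuclei}

\begin{proposition}\label{speednucleus}
The twist $R$ has a nucleus if and only if $\spd(\sigma^{-1})<1$. Moreover, if $r(\sigma^{-n})<n$ and $m$ is sufficiently large, then the algebra generated by
\begin{equation}\label{generators}
F_m,\quad\sigma^{-1}(F_{m-1}),\quad\dots,\quad\sigma^{-(n-1)}(F_{m-n+1})
\end{equation}
is a nucleus.
\end{proposition}
\begin{proof}
Assume that $r(\sigma^{-n})<n$. By \eqref{adjoint} and \eqref{step}, if $m$ is large, then
\[
\partial\big(\sigma^{-j}(F_{l-j})\big)\subseteq\sigma^{-j-1}(F_{l-j-1})
\qquad\text{and}\qquad
\sigma^{-n}(F_{l-n})\subseteq F_{l-1}
\]
for all $l\geq m$ and $0\leq j<n$. Taking $l=m$, we see that the finite-dimensional algebra generated by \eqref{generators} is $\partial$-invariant. It is a nucleus because it contains $F_m$, and $\partial^nF_l\subseteq F_{l-1}$ for all $l\geq m$.

Conversely, let $A$ be a nucleus, and let $c$ be as in Lemma~\ref{commute}. By Lemma~\ref{enlarge}, we can assume that $A\supseteq F_{2c}$. Then all the spaces $\Psi^j\Phi^i(A)$, $i,j\geq0$, are subalgebras containing $F_{2c}$. On such subalgebras $\Phi$ and $\Psi$ commute, so $\Psi^j\Phi^i(A)=\Phi^i\Psi^j(A)$. Choose $m$ with $A\subseteq F_m$, and then $n\geq1$ with $F_{m+1}\subseteq\Phi^n(A)$. For every $l\geq m$, we obtain
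\[
F_{l+1}=\Psi^{l-m}(F_{m+1})\subseteq\Psi^{l-m}\Phi^n(A)=\Phi^n\Psi^{l-m}(A)\subseteq\Phi^n(F_l).
\]
By \eqref{step}, the last space is $\sigma^n(F_{l+n})$ for large $l$. Hence $r(\sigma^{-n})\leq n-1$.
\end{proof}

\subsection{Finitely presented twists}
The next proposition is the core of the paper.

\begin{proposition}\label{fp}
If $R$ is finitely presented, then it has a nucleus.
\end{proposition}
\begin{proof}
In this proof, we omit the symbol $\bullet$ from products in $R$. The frame and $R_0$ generate $R$. As $R$ is finitely generated, there is $m$ such that the frame and a basis of $F_m$ form a generating set $\mathcal G$. Finite presentability does not depend on the finite generating set, so $R$ is defined on $\mathcal G$ by relations involving words of length at most some~$\ell$.

Let $A\subseteq R_0$ be the subalgebra generated by all $\partial^jF_m$, $j\geq0$. By Lemma~\ref{generate}, it suffices to prove that $A$ is finite dimensional.

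\emph{Step 1: a candidate bound for $A$.}
For each vertex $v$, choose an edge $f_v$ ending at $v$, and put $u:=\sum_vx_{f_v}$ and $\bar u:=\sum_vy_{f_v}$. By \eqref{twistframe}, we have $\bar uu=1$. Hence, for every $j\in\mathbb Z$, there are finitely many elements
\[
\alpha^j_i\in R_j,\quad\beta^j_i\in R_{-j}\qquad\text{with}\qquad\sum_i\alpha^j_i\beta^j_i=1.
\]
Namely, we take the pairs $(x_I,y_I)$ with $|I|=j$ if $j>0$, and the single pair $(\bar u^{|j|},u^{|j|})$ if $j\leq0$. Choose $m_1$ so that $F_{m_1}$ contains all the elements
\begin{equation}\label{coefficients}
\beta^{j+\deg g}_{i'}\,g\,\alpha^j_i,\qquad g\in\mathcal G,\quad|j|\leq\ell.
\end{equation}
We will show that $A\subseteq F_{m_1}$.

\emph{Step 2: cutting a derivation.}
Let $K\geq m_1$, let $N$ be a left $F_K$-module, and let $z\in\End_k(N)$ commute with $F_{m_1}$. We claim that there is $w\in\End_k(N)$ such that
\begin{equation}\label{claim}
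\begin{aligned}
{}[w,a]&=[z,a]&&\text{for all }a\in A\cap F_K,\\
[w,x_Iy_J]&=0&&\text{whenever }|I|=|J|\text{ and }x_Iy_J\in F_K.
\end{aligned}
\end{equation}

Consider the graded $R$-module $M:=R\otimes_{F_K}N$. Since $F_K$ is semisimple, $N$ is a direct summand of the $F_K$-module $M_0$. Extend $z$ by zero on a complementary submodule, and define $Z\in\End_k(M)$ by $Z|_{M_j}:=\sum_i\alpha^j_iz\beta^j_i$. Thus $Z|_{M_0}=z$. Let $g\in\mathcal G$, $|j|\leq\ell$, and $j':=j+\deg g$. As $z$ commutes with the elements \eqref{coefficients}, on $M_j$ we have
\[
gZ=\sum_{i,i'}\alpha^{j'}_{i'}\big(\beta^{j'}_{i'}g\alpha^j_i\big)z\beta^j_i
=\sum_{i,i'}\alpha^{j'}_{i'}z\big(\beta^{j'}_{i'}g\alpha^j_i\big)\beta^j_i=Zg.
\]
Therefore, the formulas
\[
d(g)|_{M_j}:=\begin{cases}[Z,g]|_{M_j}&\text{for }j\geq-\ell,\\0&\text{for }j\leq\ell\end{cases}
\]
agree where both apply. They define a derivation $d$ from the free algebra on $\mathcal G$ to the bimodule $\End_k(M)$.

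All generators have degree $-1$, $0$ or $1$. By the Leibniz rule, if $\omega$ is a word of length at most $\ell$, then $d(\omega)$ equals $[Z,\omega]$ on $M_j$ for $j>0$, and it vanishes on $M_j$ for $j\leq0$. Hence $d$ annihilates the defining relations, so it descends to~$R$.

The algebra $A$ is spanned by words of degree zero all of whose suffixes have non-negative degrees. Thus $d(a)|_{M_0}=[z,a]$ for $a\in A$. On the other hand, all suffixes of a word $x_Iy_J$ with $|I|=|J|$ have non-positive degrees, so $d(x_Iy_J)|_{M_0}=0$. Every derivation from a matricial algebra to a bimodule is inner. Hence there is $\widetilde w\in\End_k(M_0)$ with $d(b)|_{M_0}=[\widetilde w,b]$ for all $b\in F_K$. Composing $\widetilde w$ with the $F_K$-linear inclusion of $N$ and the $F_K$-linear projection onto $N$, we obtain $w$ satisfying~\eqref{claim}.

\emph{Step 3: a lower bound.}
Suppose that there is $a\in A\setminus F_{m_1}$, and choose $m_2>m_1$ with $a\in F_{m_2}$. Let $N_l$ be the span of the paths of length $l$. It is a faithful $F_l$-module under left multiplication. For $K\geq m_2$, put
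\[
Q_K:=\big\{[z,a]\ \big|\ z\in\End_k(N_K)\text{ commutes with }F_{m_1}\big\}.
\]
By the double commutant theorem, some $z_0\in\End_k(N_{m_2})$ commutes with $F_{m_1}$ but not with~$a$.

Let $\mu$ be the minimum, over all vertices, of the number of paths of length $K-m_2$ starting at that vertex. As an $F_{m_2}$-module, $N_K$ has the direct summand $N_{m_2}\otimes k^\mu$. The operators $z_0\otimes\xi$ with $\xi\in M_\mu(k)$, extended by zero, show that $\dim Q_K\geq\mu^2$. By \eqref{growth}, there is $\varepsilon>0$, independent of $K$, such that
\begin{equation}\label{lower}
\dim Q_K\geq\varepsilon^2(\dim N_K)^2.
\end{equation}

\emph{Step 4: an upper bound.}
Fix an integer $\kappa>1/\varepsilon$. By \eqref{growth}, there is $n$ such that every vertex $v$ is the end of $\kappa$ distinct paths $p_{1,v},\dots,p_{\kappa,v}$ of length~$n$. The elements
\[
u_i:=\sum_vp_{i,v}\in R_n,\qquad \bar u_i:=\sum_v\sigma^{-n}(p_{i,v}^*)\in R_{-n}
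\]
satisfy $\bar u_iu_j=\delta_{i,j}$ in $R$. Choose $K\geq m_2$ so that $F_K$ contains all $u_i\bar u^n$, all $u^n\bar u_i$, and all $x_Iy_J$ with $|I|=|J|=n$.

Consider the idempotent $P:=u^n\bar u^n\in F_K$. The map
\[
(PN_K)^{\oplus\kappa}\longrightarrow N_K,\qquad(\nu_i)_i\longmapsto\sum_i(u_i\bar u^n)\nu_i,
\]
is injective, because $u^n\bar u_j$ recovers $\nu_j$ from the sum. Hence $\dim PN_K\leq\kappa^{-1}\dim N_K$.

Now let $w\in\End_k(N_K)$ commute with all $x_Iy_J$ for which $|I|=|J|=n$. Then it commutes with $P$, $x_I\bar u^n$ and $u^ny_I$. Since
\[
1=\sum_{|I|=n}(x_I\bar u^n)\,P\,(u^ny_I),
\]
the operator $w$ is determined by the endomorphism that it induces on $PN_K$. By \eqref{claim}, every element of $Q_K$ has the form $[w,a]$ for such an operator. Therefore,
\[
\dim Q_K\leq(\dim PN_K)^2\leq\kappa^{-2}(\dim N_K)^2,
\]
which contradicts \eqref{lower}. We conclude that $A\subseteq F_{m_1}$.
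\end{proof}

\subsection{Matricial nuclei}
For $k=\mathbb C$, we give $L$ the usual conjugate-linear involution, which exchanges $e$ and~$e^*$.

\begin{lemma}\label{matricial}
Assume that $\spd(\sigma^{-1})<1$ and that one of the following conditions holds:
\begin{enumerate}
\item[(M1)] $\sigma(D)=D$;
\item[(M2)] $k=\mathbb C$ and $\sigma$ is a $*$-automorphism;
\item[(M3)] $r(\sigma^{-1})\leq1$.
\end{enumerate}
Then $R$ has a matricial nucleus.
\end{lemma}
\begin{proof}
Let $A$ be the nucleus generated by \eqref{generators}, and choose $K$ with $A\subseteq F_K$. Under (M3), we have $A=F_m$ if $m$ is large. Under (M2), $A$ is a $*$-subalgebra of the finite-dimensional C*-algebra $F_K$, so it is matricial.

Assume (M1). Let $\mathcal S$ be the multiplicative semigroup generated by the elements $\sigma^{-j}(pq^*)$ with $0\leq j<n$ and $|p|=|q|=m-j$. It spans $A$. For every $g\in\mathcal S$, there is $g^\dagger\in\mathcal S$ such that
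\[
gg^\dagger g=g,\qquad gDg^\dagger\subseteq D,\qquad g^\dagger Dg\subseteq D.
\]
Indeed, for a generator we take $\sigma^{-j}(qp^*)$, and the property passes to products because $D$ is commutative.

Let $A'$ be generated by $A$ and all $\partial^jD_K$, $j\geq0$. It is a nucleus by Lemma~\ref{enlarge}. By \eqref{twistframe}, we have $\partial D\subseteq D$, so $A'$ is generated by $\mathcal S$ and $C:=A'\cap D$. For $g\in\mathcal S$ and $b\in C$, we have $gb=(gbg^\dagger)g$ and $gbg^\dagger\in C$. Hence $A'=\spn(C\mathcal S)$.

The algebra $C$ is a finite product of copies of $k$, and it contains $D_K$. Let $\pi$ and $\pi'$ be its minimal idempotents. Then $\pi A'\pi'$ is spanned by the elements $\pi g\pi'$ with $g\in\mathcal S$. The idempotent $\pi$ lies under some $pp^*$ with $|p|=K$, and $pp^*F_Kpp^*=k\,pp^*$. Therefore $\pi A'\pi=k\pi$.

Next, suppose that $\pi g\pi'=\pi(g\pi'g^\dagger)g$ is non-zero. Then $\pi$ lies under the idempotent $g\pi'g^\dagger\in C$, so
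\[
(\pi g\pi')(\pi'g^\dagger\pi)=\pi.
\]The product in the opposite order is a non-zero idempotent in $k\pi'$, so it equals $\pi'$. Thus $1$ is a sum of orthogonal idempotents with one-dimensional corners, and any two of them with $\pi A'\pi'\neq0$ are equivalent in $A'$. This means that $A'$ is matricial.
\end{proof}

\subsection{The main theorem}
For $n\geq1$, the \emph{Veronese subalgebra} $R^{(n)}$ is $\bigoplus_{j\in\mathbb Z}R_{nj}$, with $R_{nj}$ placed in degree~$j$.

\begin{theorem}\label{main}
Let $E$ be a finite strongly connected graph that has an edge and is not a single cycle. Let $k$ be any field, and let $\sigma$ be any graded automorphism of $L=L_k(E)$. The following conditions are equivalent:
\begin{enumerate}
\item $\spd(\sigma^{-1})<1$;
\item some Veronese subalgebra of $L^\sigma$ is isomorphic to the Leavitt path algebra of a finite graph;
\item $L^\sigma$ is finitely presented.
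\end{enumerate}
If $\sigma$ satisfies one of the conditions \textup{(M1)--(M3)}, then they are also equivalent to the following ones:
\begin{enumerate}
\item[(4)] $L^\sigma$ is graded isomorphic to the Leavitt path algebra of a finite graph;
\item[(5)] $L^\sigma$ is isomorphic, as an ungraded algebra, to the Leavitt path algebra of a row-finite graph.
\end{enumerate}
The implications $(4)\Rightarrow(5)\Rightarrow(1)$ hold for every~$\sigma$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Choose $n$ with $r(\sigma^{-n})<n$. The pairs $(p,\sigma^{-n}(p^*))$ with $|p|=n$ form a frame of $R^{(n)}$. For $a\in F_l$ and $l$ large, we have
\[
\sigma^{-n}(p^*)\bullet a\bullet q=\sigma^{-n}(p^*aq)\in\sigma^{-n}(F_{l-n})\subseteq F_{l-1}.
\]
Hence $F_m$ is a matricial nucleus of $R^{(n)}$ for large $m$, and Proposition~\ref{recognition} applies.

$(2)\Rightarrow(3)$. By assumption, the algebra $T:=R^{(n)}$ is finitely presented. For $0\leq i<n$, the pairs $(x_I,y_I)$ with $|I|=i$ form a dual basis of the right $T$-module $\bigoplus_jR_{i+nj}$. Thus $R$ is a finitely generated projective, and so finitely presented, right $T$-module. Choose module generators $b_1=1,b_2,\dots,b_d$.

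Adjoin symbols $b_i$ to a finite presentation of $T$. Impose $b_1=1$ and a finite set of defining relations of the module. Impose also finitely many relations, valid in $R$, that express each $b_ib_j$ and each $gb_j$ as an element of $\sum_lb_lT$, where $g$ runs over the generators of $T$. The resulting algebra $\widetilde R$ maps to $R$ and equals $\sum_lb_lT$. Hence there is a surjective module map $R\to\widetilde R$ whose composition with $\widetilde R\to R$ is the identity. It follows that $\widetilde R\cong R$.

$(3)\Rightarrow(1)$. Combine Proposition~\ref{fp} with Proposition~\ref{speednucleus}.

The implication $(4)\Rightarrow(5)$ is trivial. Also, $(5)\Rightarrow(3)$ holds because a row-finite graph with a unital Leavitt path algebra is finite. Finally, under any of (M1)--(M3), the implication $(1)\Rightarrow(4)$ follows from Lemma~\ref{matricial} and Proposition~\ref{recognition}.
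\end{proof}

\begin{corollary}
If $\sigma$ has finite order and satisfies one of the conditions \textup{(M1)--(M3)}, then $L^\sigma$ is graded isomorphic to the Leavitt path algebra of a finite graph.
\end{corollary}
\begin{proof}
An automorphism of finite order has speed zero.
\end{proof}
\noindent
In particular, this covers the automorphisms induced by symmetries of $E$ (cf.~\cite{ns}).

\section{Applications to symbolic dynamics}

\subsection{Automorphisms induced by homeomorphisms}
Let $\Omega$ be the compact space of infinite paths $\xi=\xi_0\xi_1\ldots$ in $E$, and let $S$ be the shift map. The algebra $L$ acts on the vector space with basis $\Omega$ as follows: $pq^*$ sends $q\zeta$ to $p\zeta$, and it annihilates the paths that do not begin with $q$. This representation is faithful because $L$ is simple. It identifies $D$ with the algebra of locally constant functions on~$\Omega$.

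We call a homeomorphism $h$ of $\Omega$ an \emph{eventual automorphism} iff there is $N$ such that
\[
S^{N+1}h=S^NhS\qquad\text{and}\qquad S^{N+1}h^{-1}=S^Nh^{-1}S.
\]
We also regard $h$ as a linear operator permuting the basis $\Omega$. The following construction is well known (cf.~\cite{chs,cr}).

\begin{lemma}\label{induced}
If $h$ is an eventual automorphism, then $\sigma_h(a):=hah^{-1}$ defines a graded automorphism of $L$ with $\sigma_h(D)=D$. For $k=\mathbb C$, it is a $*$-automorphism.
\end{lemma}
\begin{proof}
Conjugation by $h$ preserves locally constant functions. For an edge $e$, the operator $heh^{-1}$ is given by a homeomorphism $\eta\mapsto\eta'$ between clopen sets, and $\eta'_{i+1}=\eta_i$ for all $i\geq N$. The first $N+1$ edges of $\eta'$ depend locally constantly on $\eta$. Partitioning the domain into sufficiently small cylinders, we write $heh^{-1}$ as a finite sum $\sum pq^*$ with $|p|=|q|+1$. The inverse partial bijection is then $he^*h^{-1}=\sum qp^*$. The same reasoning applies to $h^{-1}$, which proves all the claims.
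\end{proof}

The speed of $\sigma_h^{-1}$ can be computed on the path space. Let $\rho(h)$ be the least integer $\rho\geq0$ such that, for all sufficiently large $l$ and all $\xi,\xi'\in\Omega$, the following hold:
\begin{enumerate}
\item[(a)] if $\xi$ and $\xi'$ agree in all positions $i<l+\rho$, then $h\xi$ and $h\xi'$ agree in all positions $i<l$;
\item[(b)] if $h\xi$ and $h\xi'$ agree in all positions $i\geq l$, then $\xi$ and $\xi'$ agree in all positions $i\geq l+\rho$.
\end{enumerate}
The next formula is akin to the bounds of Arrighi and Nesme~\cite{an} on block neighborhoods of cellular automata.

\begin{proposition}\label{lyapunov}
Every eventual automorphism $h$ satisfies
\[
\spd(\sigma_h^{-1})=\inf_{n\geq1}\frac{\rho(h^n)}{n}.
\]
Consequently, $L^{\sigma_h}$ is the Leavitt path algebra of a row-finite graph if and only if $\rho(h^n)<n$ for some $n\geq1$.
\end{proposition}
\begin{proof}
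Fix $n$, and put $\tau:=\sigma_h^{-n}$ and $c:=r(\tau)$. Let $l$ be large, and let $|p|=|q|=l$. The element $\tau(pp^*)\in F_{l+c}$ is the indicator function of $h^{-n}(p\Omega)$, which therefore depends only on the first $l+c$ edges. Next, if $h^n\xi=q\zeta$ and $h^n\xi'=p\zeta$, then $\tau(pq^*)\in F_{l+c}$ sends $\xi$ to $\xi'$. So these paths agree from the position $l+c$ on. Hence $\rho:=\rho(h^n)$ is defined and is at most $c$, which gives one inequality.

For the other one, note that (a) implies $\tau(D_l)\subseteq D_{l+\rho}$. The partial bijection $\tau(pq^*)$ is a sum of matrix units $p'q'^*$ of $F_{l+c}$. By (b), the paths $p'$ and $q'$ agree from the position $l+\rho$ on. Thus $p'q'^*=(p''q''^*)(q'q'^*)$, where $p''$ and $q''$ are their prefixes of length $l+\rho$. This shows that $\tau(F_l)\subseteq F_{l+\rho}D_{l+c}$. Consequently,
\[
\tau(F_lD_{l+c})\subseteq F_{l+\rho}D_{l+\rho+c}.
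\]
Iterating, we get $r(\tau^j)\leq j\rho+c$ for all $j\geq1$, so $\spd(\sigma_h^{-1})\leq\rho/n$. The last claim follows from Theorem~\ref{main} and Lemma~\ref{induced}.
\end{proof}

\subsection{Twists that are not Leavitt path algebras}
To produce fast automorphisms on an arbitrary graph, we use the conveyor-belt construction of Kim and Roush~\cite{kr}.

\begin{theorem}\label{always}
For every graph $E$ as in Theorem~\ref{main} and every field $k$, there is a diagonal-preserving graded automorphism $\sigma$ of $L_k(E)$ such that $L_k(E)^\sigma$ is not finitely presented. In particular, this twist is not isomorphic to the Leavitt path algebra of any row-finite graph.
\end{theorem}
\begin{proof}
Some vertex $v$ emits two distinct edges. Extend them to closed paths $a$ and $b$ that return to $v$ only at their ends. Consider the four closed paths
\[
\gamma_i:=a\,a\,b^i\,a\,b^{5-i},\qquad1\leq i\leq4,
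\]
which have the same length $\ell=3|a|+5|b|$. We call them \emph{blocks}.

Two different occurrences of blocks in a path cannot overlap. Indeed, an overlap would be a closed path at $v$. Cutting it at its visits to $v$, we would obtain a non-empty word in $a$ and $b$ that is a proper suffix of one block and a prefix of another. As a suffix, it ends with $b$. Hence, as a prefix, it begins with $aa$. However, $aa$ occurs only at the beginning of a block. It follows that replacing blocks by other blocks does not change the set of positions at which blocks occur.

Label the four blocks by the four pairs consisting of an upper bit and a lower bit. Call two occurrences \emph{neighbors} iff one begins immediately after the other ends. Define $h\colon\Omega\to\Omega$ by changing all blocks simultaneously, according to the following rules:
\begin{itemize}
\item the new upper bit of a block is the upper bit of its right neighbor, or its own lower bit if it has no right neighbor;
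\item the new lower bit of a block is the lower bit of its left neighbor, or its own upper bit if it has no left neighbor.
\end{itemize}
Exchanging left and right in these rules gives the inverse map. Both maps are continuous. In positions $i\geq2\ell$, they are given by local rules independent of $i$. Hence $h$ is an eventual automorphism.

Take two infinite concatenations of blocks, with the blocks numbered from $0$, that differ only in the upper bit of the block $j+n$. They agree in all positions less than $(j+n)\ell$, but their images under $h^n$ differ in a position less than $(j+1)\ell$. As $j$ is arbitrary, the condition (a) forces $\rho(h^n)>(n-1)\ell$. Thus $\rho(h^n)\geq n$ for all $n\geq1$. By Proposition~\ref{lyapunov}, we have $\spd(\sigma_h^{-1})\geq1$, and Theorem~\ref{main} completes the proof.
\end{proof}

We close with a family of automorphisms that shows what can happen at the threshold.

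\begin{example}
Fix $m\geq1$. Let $E$ have one vertex and $4^m$ loops, labelled by pairs of binary words of length $m$. Then $L$ is the Leavitt algebra $L_k(1,4^m)$. The space $\Omega$ consists of pairs of binary sequences, and $S$ shifts both of them by $m$ digits. The formula
\[
h(\xi_0\xi_1\xi_2\ldots,\ \eta_0\eta_1\ldots):=(\xi_1\xi_2\ldots,\ \xi_0\eta_0\eta_1\ldots)
\]
defines an eventual automorphism. Let $F_{a,b}\subseteq L_0$ be the full matrix algebra acting on the first $a$ digits of $\xi$ and the first $b$ digits of $\eta$. Then
\[
F_l=F_{ml,ml},\qquad\Psi(F_{a,b})=F_{a+m,b+m},\qquad\sigma_h(F_{a+1,b})=F_{a,b+1}.
\]
Put $\sigma:=\sigma_h^j$ with $j\geq0$. For large $l$, we have $\sigma^{-n}(F_l)=F_{ml+jn,\,ml-jn}$. Therefore $r(\sigma^{-n})=\lceil jn/m\rceil$ and $\spd(\sigma^{-1})=j/m$. Thus every non-negative rational number is a speed. By Theorem~\ref{main}, the twist $L^\sigma$ is the Leavitt path algebra of a row-finite graph if and only if $j<m$.

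For $j=m$, the twist is not even finitely generated. Indeed, for $a\geq m$, we have $\Phi(F_{a,b})=F_{a,b+2m}$. Hence $B_a:=\bigcup_bF_{a,b}$ satisfies $\Phi(B_a)=B_a$, and so $\partial B_a\subseteq B_a$ by \eqref{adjoint}. By Lemma~\ref{generate}, the subalgebra generated by $B_a$ and the frame has the zero component $B_a\neq L_0$. These proper subalgebras increase with $a$, and their union is $L^\sigma$. In particular, already $L_k(1,4)$ has a twist that is not finitely generated.
\end{example}

\end{document}
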